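\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs,paralist}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\port}{port}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Five Queues Are Necessary for Planar 3-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{queue number} of a graph is the least $q$ for which its vertices can be ordered, and its edges split into $q$ classes, without two nested edges in one class. Planar $3$-trees are known to have queue number at most five, and some are known to require four queues.

We close this gap by proving that some planar $3$-trees require five queues. No planar graph with queue number above four was known before. We also prove that there are $k$-trees with queue number $2^{\Omega(k^{1/7})}$. The previous lower bound was $k+1$, and ours shows that the queue number is not bounded by any polynomial in the treewidth.
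\end{abstract}

\section{Introduction}

A \emph{$q$-queue layout}~\cite{HR92} of a graph is a linear order $\prec$ of its vertices together with a partition of its edges into $q$ \emph{queues}, none of which contains two nested edges. Here, edges $ad$ and $bc$ are \emph{nested} if $a\prec b\prec c\prec d$. The least $q$ for which such a layout exists is the \emph{queue number} of the graph.

Much of the work on this parameter concerns planar graphs. Dujmovi\'c et al.~\cite{DJMMUW20} proved that $49$ queues always suffice for them, and the current bound is $33$, due to Pupyrev~\cite{Pup26}. Both proofs build on the $5$-queue layouts of planar $3$-trees found by Alam, Bekos, Gronemann, Kaufmann and Pupyrev~\cite{ABGKP20}. (A \emph{planar $3$-tree} is obtained from a triangle by repeatedly \emph{stellating} a face, that is, inserting a vertex adjacent to its three corners.) Alam et al.\ also gave a planar $3$-tree that needs four queues, and asked whether the worst case is four or five. Their example has remained the best lower bound for all planar graphs, although Rengarajan and Veni Madhavan~\cite{RM95} conjectured that some planar graphs have queue number five; see~\cite{Wie17}.

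For general $k$-trees, Wiechert~\cite{Wie17} proved an upper bound of $2^k-1$ and, for $k\ge2$, a lower bound of $k+1$. He left open whether a polynomial upper bound exists.

\smallskip\noindent\textit{Our Contribution.}
Section~\ref{sec:planar} shows that the maximum queue number of a planar $3$-tree is exactly five. This answers the question of Alam et al.\ and confirms the conjecture above. Section~\ref{sec:ktrees} rules out a polynomial bound for $k$-trees. The two sections can be read independently. Table~\ref{tab} compares the results with earlier ones, and Section~\ref{sec:concl} lists open problems.

\begin{table}[t]
\centering
\caption{Bounds on the maximum queue number}\label{tab}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\toprule
Graph class & Upper bound & Old lower bound & New lower bound\\
\midrule
planar $3$-tree & $5$~\cite{ABGKP20} & $4$~\cite{ABGKP20} & $\mathbf 5$ [Thm.~\ref{thm:planar}]\\
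planar & $33$~\cite{Pup26} & $4$~\cite{ABGKP20} & $\mathbf 5$ [Thm.~\ref{thm:planar}]\\
$k$-tree & $2^k-1$~\cite{Wie17} & $k+1$~\cite{Wie17} & $2^{\Omega(k^{1/7})}$ [Thm.~\ref{thm:ktrees}]\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Preliminaries.}
An \emph{$r$-rainbow} is a set of $r$ pairwise nested edges. The order of a $q$-queue layout has no $(q+1)$-rainbow. We need one fact about planar $3$-trees.

\begin{lemma}[Kratochv\'il and Vaner~\cite{KV12}]\label{lm:kv}
Every planar graph of treewidth at most three is a subgraph of a planar $3$-tree.
\end{lemma}

An edge lies \emph{within} a pair $a\prec b$ if both its ends are in the closed interval $[a,b]$. A \emph{height function} on an ordered graph is a map $h$ from the edges to $\{1,\dots,q\}$ such that $h(e)\le h(f)$ whenever $e$ lies within $f$, with strict inequality if $e$ and $f$ are nested. A $q$-queue layout has one: let $h(e)$ be the size of a largest rainbow whose outermost edge is $e$.

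The \emph{port} of a neighbor $y$ at $x$ is $\port_x(y)=h(xy)$ if $x\prec y$, and $\port_x(y)=-h(xy)$ otherwise. We call $x$ a \emph{regular neighbor} of $u$ if $x$ is adjacent to $u$ and no other neighbor of $x$ has the same port at $x$ as $u$. A \emph{cut} is a partition of the order into an initial and a final segment. It \emph{splits} $x$ if it separates two neighbors of $x$ with the same port at $x$.

\begin{lemma}\label{lm:ports}
In a possibly infinite ordered graph with a height function:
\begin{compactenum}[({P.}1)]
\item $\port_x(y)$ is nondecreasing in $y$;
\item if $x\prec x'$ and $\port_x(y)=\port_{x'}(y')$, then $y\preceq y'$;
\item all but finitely many neighbors of each vertex are regular;
\item each cut splits only finitely many vertices.
\end{compactenum}
\end{lemma}
\begin{proof}
P.1 is the monotonicity of $h$. If P.2 failed, then $xy$ and $x'y'$ would be nested edges of equal height. For P.3, let $u$ have the same port $j$ at three vertices $x'\prec x\prec x''$. If $\port_x(z)=j$, then $u\preceq z\preceq u$ by P.2. So each $j$ accounts for at most two irregular neighbors. Also by P.2, a cut splits at most one vertex for each value of the port.
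\end{proof}

\section{The Lower Bound for Planar 3-Trees}\label{sec:planar}

Throughout this section, we assume for a contradiction that every planar $3$-tree has a $4$-queue layout. We first pass to an infinite graph whose order is divided into blocks, in such a way that edges ending in a common block can be counted as nested. We then show that no block contains an edge, and finally that this is impossible as well.

\myparagraph{Blocks and Weights.}
Let $\T_0=K_4$, let $\T_{n+1}$ arise from $\T_n$ by stellating all faces, and let $\T=\bigcup_n\T_n$. Given a partition of a vertex order into intervals, called \emph{blocks}, the \emph{span} of an edge with ends in blocks $X$ and $Y$ is the interval $XY$ of blocks from $X$ to $Y$. An edge is \emph{flat} if its ends are in one block $X$, and we then write $X$ for its span. The symbol $\supset$ between spans denotes proper containment.

The next lemma makes many copies of a gadget behave alike by Ramsey's theorem. This refines the twist-or-necklace step of~\cite{ABGKP20}; similar homogenizations are used in~\cite{DFGS25,DEHMW22}. The descent through nested edges at the start of the proof also follows~\cite{ABGKP20}.

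\begin{lemma}\label{lm:blocks}
The graph $\T$ has an order, a partition into blocks, and a height function $h$ with values in $\{1,2,3,4\}$ such that:
\begin{compactenum}[({B.}1)]
\item if the span of $f$ properly contains the span of $e$, then $h(e)<h(f)$;
\item for some edge $xy$, all flat edges in the blocks of $x$ and $y$ have height at most two.
\end{compactenum}
\end{lemma}
\begin{proof}
Fix an edge $xy$ of $\T_0$. All requirements are inherited by restrictions. So by K\H{o}nig's infinity lemma it suffices to meet them on each $\T_n$.

Let $N$ be large and let $G_0$ be a single edge. To obtain $G_{i+1}$, add for every edge $ab$ of $G_i$ a set of $N$ disjoint copies of $\T_n$, and join $a$ and $b$ to their copies of $x$ and $y$. The graph $G_4$ is glued along edges from planar graphs of treewidth three. By Lemma~\ref{lm:kv} it has a $4$-queue layout, and hence a height function. For some $i\le3$ there is an edge $ab$ of $G_i$, with $a\prec b$, such that no edge of its $N$ new copies lies within $ab$. Otherwise, descending from $G_0$ would give a $5$-rainbow.

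Number these copies so that $x^1\prec x^2\prec\cdots$. By Ramsey's theorem, we may keep five of them such that corresponding edges have equal heights, and the relative order of $a$, $b$ and the vertices of copies $i$ and $j$ is the same for all $i<j$. For every vertex $v$, the sequence $v^1,\dots,v^5$ is then monotone. Adjacent vertices have the same direction, or the copies of their edge would form a $5$-rainbow. So all these sequences increase. Give $\T_n$ the order and heights of any one copy.

Write $u\sim v$ if $u^1\prec v^2$ and $v^1\prec u^2$. This is an equivalence relation, since $u^1\prec v^2\prec w^3$ implies $u^1\prec w^2$. If $u\prec v\prec w$ and $u\sim w$, then $v^1\prec w^1\prec u^2$, so $u\sim v$. Thus the classes are intervals, and we take them as blocks. If $u\prec v$ and $u\not\sim v$, then every copy of $u$ precedes every copy of $v$.

In the situation of B.1, if the two spans have different right ends, then $e^2$ is nested in $f^1$. Otherwise they have different left ends, and $e^1$ is nested in $f^2$. For B.2, let $e$ be a flat edge in the block of $x$; the case of $y$ is the same. The copies of this block lie all before $a$, all between $a$ and $b$, or all after $b$. The second option contradicts the choice of $ab$. The other two give the rainbows $x^1b,\,x^2a,\,e^3$ and $ax^3,\,bx^2,\,e^1$, respectively.
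\end{proof}

Fix such a structure. The \emph{weight} $w(XY)$ is the number of distinct heights among the edges of span $XY$. A block $X$ is \emph{light} if $w(X)\le2$. Two blocks are \emph{adjacent} if an edge joins them. By B.1,
\[
\text{every chain of spans under inclusion has total weight at most four.}
\]
We call a chain of weight four \emph{full}. If the span of an edge is comparable with all members of a full chain, then it is one of them. In particular, if $XY$ is the largest member of a full chain, then every vertex with neighbors in both $X$ and $Y$ lies in $XY$.

We use two rules to bound weights from below.
\begin{compactenum}[({R.}1)]
\item If $x\in X$ is a regular neighbor of $r$ vertices of a block $U\ne X$, then $w(UX)\ge r$. If $x$ has a further neighbor in $U$, then $w(UX)\ge r+1$.
\item If $X$ contains a vertex $u$ and two adjacent regular neighbors of $u$, then $w(X)\ge2$.
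\end{compactenum}
Rule R.1 follows from the definition of regularity. For R.2, the first or the last vertex of the triangle is not $u$, and its two edges in the triangle have different heights.

Every triangle of $\T$ has exactly two common neighbors. If $u,v,x,y$ form a $K_4$, the \emph{apex} of $uxy$ is the common neighbor of $u,x,y$ other than $v$. We call $x,y$ a \emph{child pair} of the edge $uv$, and each of them a \emph{child}, if
\begin{inparaenum}[(i)]
\item $x$ and $y$ are adjacent,
\item each is a regular neighbor of both $u$ and $v$, and
\item the apices of $uxy$ and $vxy$ are regular neighbors of $u$ and of $v$, respectively.
\end{inparaenum}
The common neighbors of $u$ and $v$ contain an infinite path. Since $\T$ has no $K_{3,3}$, a vertex is an apex for at most one edge of this path. So by P.3, \emph{every edge has a child pair that, together with its two apices, avoids any prescribed finite set}.

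\myparagraph{Ruling Out Flat Edges.}
We start with four lemmas on blocks that contain a flat edge.

\begin{lemma}\label{lm:two}
If $U$ contains a flat edge, then $w(UX)\le2$ for every block $X\ne U$.
\end{lemma}
\begin{proof}
Otherwise $w(UX)=3$ and $UX\supset U$ is full; say $U\prec X$. Every chain strictly inside $UX$ then has weight at most one. Let $ux$ be any edge with $u\in U$ and $x\in X$, and let $z,z'$ be a child pair of it. Both children lie in $UX$.

Suppose that $z$ lies in a block $W$ with $U\prec W\prec X$. If $z'\in U\cup X$, then $UW$ or $WX$ has weight at least two by R.1. If $z'\in W$, then $UW\supset W$ has weight at least two. Otherwise $uz$ and $uz'$ have distinct comparable spans. All three are impossible. With R.2, it follows that the pair consists of some $u'\in U$ and some $x'\in X$. In particular, $w(U)=w(X)=1$.

The apex $t$ of $uu'x'$ lies in $UX$. It is not in $U$ by R.2, and not strictly between $U$ and $X$ by R.1. So $t\in X$. Likewise, the apex $t'$ of $xu'x'$ is in $U$. Since $w(U)=1$ and $u'$ is a regular neighbor of $u$, the vertex $u'$ lies between $u$ and any other neighbor of $u'$ in $U$. The same holds for $x'$ and $x$ in $X$.

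If $u\prec u'$ and $x\prec x'$, we thus have $u\prec u'\prec t'\prec x\prec x'\prec t$, and
\[
h(t'x)<h(t'x')<h(u't)<h(ut).
\]
The middle inequality holds by nesting and the outer ones by regularity. This contradicts $w(UX)=3$. The case $u'\prec u$, $x'\prec x$ is symmetric. Hence $ux$ and $u'x'$ are nested.

Now repeat the argument with a new child pair $u'',x''$ of $u'x'$, and so on. The sequence $u,u',u'',\dots$ is monotone, so the edges $ux,u'x',u''x'',\dots$ form an infinite rainbow, a contradiction.
\end{proof}

\begin{lemma}\label{lm:same}
Every child pair of a flat edge lies in a single block.
\end{lemma}
\begin{proof}
Let $uv$ be flat in $U$, with a child pair $x\in X$, $y\in Y$, where $X\prec Y$. If $X=U$, then $w(UY)\ge3$ by R.1, contradicting Lemma~\ref{lm:two}. Likewise $Y\ne U$. So $w(UX)=w(UY)=2$. This forces $X\prec U\prec Y$, and the chains $XY\supset XU\supset U$ and $XY\supset UY\supset U$ are full.

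Take a child pair of $xy$ avoiding $u$ and $v$. By the two full chains it lies in $X\cup U\cup Y$. It misses $U$, since by R.1 the only neighbors of $x$ in $U$ are $u$ and $v$. If it meets both $X$ and $Y$, then $w(XY)\ge2$ by R.1, which is impossible. If it lies in $X$, then $XY\supset XU\supset X$ has weight at least five by R.2. The same applies to $Y$.
\end{proof}

A flat edge in $U$ \emph{points to} a block $W\ne U$ if it has a child pair in $W$. In that case $w(UW)=2$, by R.1 and Lemma~\ref{lm:two}. Note that if $U$ contains a flat edge, then each side of $U$ has at most one block $W$ with $w(UW)=2$.

\begin{lemma}\label{lm:inner}
Let a light block $U$ contain an edge $u\prec v$ and a child pair $x\prec y$ of it. Then $u\prec x\prec y\prec v$, and each of $xy$ and $uy$ points to some block.
\end{lemma}
\begin{proof}
If a child were the first or the last of the four vertices, its edges to the other three would have distinct heights. This proves the order. By the same argument, a child pair of $xy$ in $U$ would give a $3$-rainbow in $U$. A child pair $x'\prec y'$ of $uy$ in $U$ would satisfy $u\prec x'\prec y'\prec y$, so $h(x'y')<h(x'y)<h(uy)$ by regularity. Both contradict lightness, and Lemma~\ref{lm:same} finishes the proof.
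\end{proof}

In particular, if $w(U)=1$, then no flat edge of $U$ has a child pair in $U$.

\begin{lemma}\label{lm:under}
Let $a\prec b$ lie in a block $X$, and let both be regular neighbors of a vertex $u$ of a block $U\ne X$. Then
\begin{inparaenum}[(i)]
\item no edge within $[a,b]$ points to $U$, and
\item if $X$ is light, no two edges within $[a,b]$ are nested.
\end{inparaenum}
\end{lemma}
\begin{proof}
Say $U\prec X$. For (i), let $c\prec d$ be an edge within $[a,b]$ with a child $r\in U\setminus\{u\}$. If $r\prec u$, then $h(ua)<h(rc)<h(rd)$. If $u\prec r$, then $h(rc)<h(rd)<h(ub)$. Each inequality holds by nesting or by regularity. Both cases contradict Lemma~\ref{lm:two}.

For (ii), suppose that $f$ is nested in $e$ within $[a,b]$, so that $w(X)=2$. Then $X$ cannot be adjacent to $U$ and also have a span of weight two to another block on its left. By (i), an edge within $[a,b]$ can therefore point only to the unique block $W\succ X$ with $w(XW)=2$.

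There are two nested edges within $[a,b]$ that both point to $W$. Indeed, $f$ points to $W$, as otherwise Lemma~\ref{lm:inner} gives a $3$-rainbow in $X$. If $e$ does not, let $p$ be its left end, and take disjoint child pairs $x\prec y$ and $x'\prec y'$ of $e$ with $y\prec y'$. By Lemma~\ref{lm:inner}, the edges $py'$ and $xy$ are as required.

So let $cd$ and $c'd'$, with $c\prec c'\prec d'\prec d$, have distinct children $r$ and $r'$ in $W$. If $r'\prec r$, then $h(d'r')<h(c'r')<h(cr)$. Otherwise $h(dr)<h(d'r')<h(c'r')$. Both contradict $w(XW)=2$.
\end{proof}

\begin{lemma}\label{lm:noflat}
There is no flat edge.
\end{lemma}
\begin{proof}
It suffices to exclude flat edges in light blocks. To see this, suppose that they are excluded. By B.2, some edge joins two distinct light blocks. Any triangle on such an edge meets three blocks. Each of these lies properly inside two comparable spans, so all three are light. Any two edges of $\T$ are linked by a sequence of triangles in which consecutive ones share an edge. Hence every edge joins two distinct light blocks.

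Now suppose that a light block $X_0$ contains a flat edge. By Lemmas~\ref{lm:same} and~\ref{lm:inner}, some edge $e_0$ in $X_0$ has a child pair $e_1$ in another block $X_1$; say $X_0\prec X_1$. The block $X_1$ is light, as $w(X_0X_1)=2$. By Lemmas~\ref{lm:inner} and~\ref{lm:under}, a child pair $e_2$ of $e_1$ lies neither in $X_1$ nor in $X_0$. So it lies in a block $X_2\succ X_1$. One more step gives light blocks $X_0\prec X_1\prec X_2\prec X_3$ and flat edges $e_j$ in $X_j$, where $e_{j+1}$ is a child pair of $e_j$ and $w(X_jX_{j+1})=2$.

\smallskip\noindent\textbf{Step 1:} \emph{If $u\in e_j$ and $x\in e_{j+1}$, then $ux$ has a child outside $X_jX_{j+1}$.}

Write $U=X_j$ and $X=X_{j+1}$, and suppose that all children of $ux$ lie in $UX$. Take four disjoint child pairs avoiding $e_j$. By R.1, applied to $x$, they miss $U$.

They do not all lie in $X$. If they did, two of them would lie on the same side of $x$, or two of them would each have $x$ between their vertices. In either case, the triangles that these two pairs form with $x$ contain two nested edges. All their vertices are regular neighbors of $u$, so this contradicts Lemma~\ref{lm:under}(ii).

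Hence one of the pairs, $z,z'$, has $z$ in a block $Z$ with $U\prec Z\prec X$. The chains
\begin{equation}\label{eq:full}
UX\supset UZ\supset U\qquad\text{and}\qquad UX\supset ZX\supset X
\end{equation}
are full. By R.1, the only neighbors of $z$ in $U\cup X$ are $u$ and $x$. By~\eqref{eq:full}, the only blocks to the right of $U$ adjacent to $U$ are $Z$ and $X$. So $z'\in Z$ and $w(Z)=1$, and $zz'$ points to a block $W$.

The facts used in the rest of this step are symmetric in $(u,U)$ and $(x,X)$, so assume $W\prec Z$. As $w(WZ)=2$ and $w(UZ)=1$, we have $W\ne U$. In fact $W\prec U$, or $UX\supset UZ\supset WZ$ would have weight five. Thus $WZ\supset UZ\supset Z$ is full, and the only blocks to the left of $Z$ adjacent to $Z$ are $W$ and $U$.

A child pair of $uz$ avoiding $x$ therefore lies in $W\cup Z$. By R.2 it has a vertex $c\in W$. The chains $WZ\supset WU\supset U$ and $WZ\supset WU\supset W$ give $w(WU)=1$ and $w(W)\le1$. So $u$ is the only neighbor of $c$ in $U$. A child pair of $cz$ avoiding $u$ now lies in $W\cup Z$ as well, and by R.2 it consists of some $s\in W$ and $s'\in Z$.

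Let $p\prec p'$ be the vertices $c$ and $s$ in order. Both are regular neighbors of $z$, and $s'$ is a regular neighbor of $c$. If $z\prec s'$, then $h(p'z)<h(p's')<h(ps')$. If $s'\prec z$, then $h(p's')<h(ps')<h(pz)$. Both contradict $w(WZ)=2$, which completes Step~1.

\smallskip\noindent\textbf{Step 2:} \emph{An edge skips one of the blocks $X_j$.}

By Step~1, each span $X_jX_{j+1}$ lies properly inside the span of an edge. Hence $w(X_j)=w(X_{j+1})=1$, and no block strictly between $X_j$ and $X_{j+1}$ is adjacent to either of them. Let $z\in Z$ be the child given by Step~1 for $j=1$. If $Z\succ X_2$, then $Z\succeq X_3$. Equality holds, as otherwise $X_1Z\supset X_2Z\supset X_2X_3\supset X_2$ has weight five. Symmetrically, $Z\prec X_1$ implies $Z=X_0$.

Up to reversing the order, we have found blocks $U\prec X\prec Z$ with
\[
w(U)=w(X)=w(Z)=1,\qquad w(UX)=w(XZ)=2,
\]
and a vertex $u\in U$ with a regular neighbor $z\in Z$.

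\smallskip\noindent\textbf{Step 3:} \emph{This configuration is impossible.}

The chain $UZ\supset UX\supset U$ is full, and $w(UZ)=1$. With R.1 this gives:
\begin{itemize}
\item[$(*)$] if $z'\in Z$ is a regular neighbor of $u$, then all common neighbors of $u$ and $z'$ lie in $X\cup Z$.
\end{itemize}
A flat edge in $X$ has each of its child pairs in $U$ or in $Z$. So by Lemma~\ref{lm:under}(i), no child pair of $uz$ lies in $X$. By R.2, none lies in $Z$. Hence $uz$ has five disjoint child pairs $s_i\in X$, $s_i'\in Z$ such that $s_1\prec\dots\prec s_5$ and all $s_i'$ are on the same side of $z$.

The span $XZ$ has two heights, and $s_iz$ and $s_is_i'$ receive different ones. Which is larger depends only on the side of $z$ on which $s_i'$ lies. Thus all edges $s_is_i'$ have the same height. By regularity, every edge from $s_3$ to $Z\setminus\{z\}$ has this height too. By P.2, we have $s_1'\prec\dots\prec s_5'$, and all neighbors of $s_3$ in $Z\setminus\{z\}$ lie in $[s_2',s_4']$. An edge between two of them would be nested in $zs_5'$ or in $s_1'z$. As $w(Z)=1$, we obtain:
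\begin{itemize}
\item[$(**)$] no two neighbors of $s_3$ in $Z\setminus\{z\}$ are adjacent.
\end{itemize}
By $(*)$ and $(**)$, the apex $t$ of $us_3s_3'$ lies in $X$. Take a child pair of the flat edge $s_3t$ avoiding $z$. It is not in $U$ by Lemma~\ref{lm:under}(i), and not in $Z$ by $(**)$. This is the desired contradiction.
\end{proof}

\myparagraph{Layouts Without Flat Edges.}
From now on, adjacent vertices lie in distinct blocks.

\begin{lemma}\label{lm:k4}
If blocks $A\prec B\prec C\prec D$ are pairwise adjacent, then $w(AC)=w(BC)=w(BD)=1$. Consequently, among the six spans that they determine, no two with a common end both have weight at least two.
\end{lemma}
\begin{proof}
If the first claim fails, then by symmetry $w(AC)+w(BC)\ge3$, so $AD\supset AC\supset BC$ is full. Let $uv$ be an edge with $u\in A$ and $v\in D$. A child pair $x\prec y$ of it lies strictly between $A$ and $D$.

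We claim that $x\in B$ and $y\in C$. If $w(AC)=2$, this holds because $AD\supset AC\supset AB$ is full. If $w(BC)=2$, then $AD\supset BD\supset BC$ is full as well. The spans of $uy$ and $xv$ then show that $y$ is not after $C$ and $x$ is not before $B$. So the span of $xy$ is contained in $BC$, and hence equals $BC$.

The chain $AD\supset AC\supset AB$ shows that $w(AB)=1$ or $w(AC)=1$. By R.1, $u$ is the only common neighbor of $x$ and $y$ in $A$. Likewise, $v$ is the only one in $D$. Thus the apex $z$ of $uxy$ lies in a block $Z\notin\{A,B,C,D\}$. If $Z\succ C$, then $AZ$ extends the full chain $AD\supset AC\supset BC$. If $A\prec Z\prec C$, then $ZC$ does. So $Z\prec A$, and $ZC\supset AC\supset BC$ is full.

The common neighbor of $z,x,y$ other than $u$ lies in a block $Z'\notin\{Z,A,B,C\}$. The last chain is extended by $ZZ'$ if $Z'\succ C$, and by $Z'C$ otherwise. This contradiction proves the first claim.

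Only $AB$, $CD$ and $AD$ can thus have weight at least two. The second claim follows from the chains $AD\supset AC\supset AB$ and $AD\supset BD\supset CD$.
\end{proof}

We can now reach the final contradiction. Let $u\prec v$ be an edge of maximum height, and let $x\prec y$ be a child pair of it. By B.1, no span of an edge properly contains that of $uv$. So $u\prec x\prec y\prec v$, and B.1 gives $h(ux)\le2$ and $h(xv)\le3$.

Let $N$ be the set of neighbors of $x$ other than $u$ and $v$. Number the blocks that meet $N$ outwards from $x$, as $L_1,L_2,\dots$ on the left and $R_1,R_2,\dots$ on the right; $R_1$ exists since $y\in N$. On each side, the heights of the edges from $x$ increase strictly from block to block. No vertex of $N$ has the port of $u$ or $v$ at $x$. Therefore:
\begin{compactitem}
\item there are at most three such blocks on each side;
\item edges from $x$ to $N\cap L_3$ and to $N\cap R_3$ have height four;
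\item edges from $x$ to $N\cap L_2$ have height at least three.
\end{compactitem}
Let $\Lambda$ be the adjacency graph of these blocks. By B.1, $L_3$ and $R_3$ have no neighbor in $\Lambda$ on the other side of $x$. Also, every edge of $\T$ between $L_2$ and a block $R_i$ has height four. So $L_2$ is adjacent to at most one such block $R^*$, and $w(L_2R^*)=1$. If there is no such block, put $R^*=R_1$.

The only possible triangles of $\Lambda$ are thus
\[
\{L_3,L_2,L_1\},\quad\{L_2,L_1,R^*\},\quad\{L_1,R_1,R_2\},\quad\{R_1,R_2,R_3\},
\]
and the only pairs that can lie in two triangles are
\begin{equation}\label{eq:pairs}
\{L_2,L_1\},\qquad\{L_1,R^*\},\qquad\{R_1,R_2\}.
\end{equation}

Let $p\in N$. Take a child pair $a,b$ of $xp$ such that $a$, $b$ and the apex $z$ of $xab$ belong to $N$. If $z$ were in the block of $p$, then by R.1 the spans of $pa$ and $pb$ would both have weight at least two. This contradicts Lemma~\ref{lm:k4} for the blocks of $x,p,a,b$. So the blocks of $a$ and $b$ lie in two triangles of $\Lambda$. They form a pair from~\eqref{eq:pairs} that does not contain the block of $p$.

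Apply this to a vertex $p\in N\cap R^*$. The pair must be $\{L_2,L_1\}$, so $p$ has a regular neighbor $p'\in N\cap L_2$. Apply it again to $p'$, with a child pair avoiding $p$. Both available pairs contain $R^*$, so $p'$ has a second neighbor in $R^*$. Now R.1 gives $w(L_2R^*)\ge2$, a contradiction.

Hence some planar $3$-tree has no $4$-queue layout. Every planar $3$-tree has a $5$-queue layout~\cite{ABGKP20}, so we have proved the following.

\begin{theorem}\label{thm:planar}
The maximum queue number of a planar $3$-tree is exactly $5$.
\end{theorem}

\section{The Lower Bound for $k$-Trees}\label{sec:ktrees}

The idea of this section is to measure how many bits are needed to sort a family of $s$-cliques into monotone sequences. In a $q$-queue layout, $s\log 2q$ bits suffice. We show that mixing two families adds about $s$ bits, unless their vertices are thoroughly interleaved. We then construct a second order, closely tied to the layout, in which little interleaving occurs.

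Logarithms are binary. We write $H$ for entropy, $I$ for mutual information, and $D$ for relative entropy. The \emph{distance} of two distributions is their total variation distance; by Pinsker's inequality it is at most $\sqrt D$. See~\cite{CT06} for these notions and their chain rules.

Given $q$, let $r=\lfloor4\log2q\rfloor+1$, and let $s$ be the least positive even integer with $s\ge(704r)^2\log(2qs)$. Put
\[
L=\log(2qs),\quad \varepsilon=44\sqrt{L/s},\quad \ell=r(2s+3)+s,\quad k=s\ell+s+2.
\]
Then $r\varepsilon\le1/16$, $s\ge32L$, and $k=O(\log^72q)$. We assume for a contradiction that all graphs of treewidth at most $k$ have $q$-queue layouts.

Build an infinite graph $G$ in rounds, starting from one vertex. In each round, add for every clique $Q$ with $|Q|\le k$ a new vertex with neighborhood $Q$. All finite subgraphs of $G$ have treewidth at most $k$. By K\H{o}nig's lemma, $G$ has an order $\prec$ and a height function with values in $\{1,\dots,q\}$. For every clique $Q$ with $|Q|\le k$ and every finite set $F$, infinitely many common neighbors of $Q$ have no neighbor in $F\setminus Q$.

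\myparagraph{Samples and Their Cost.}
A \emph{sample} $\Sa$ over a clique $K$ is a random vertex $x$ with finitely many values, together with an $s$-set $T(x)$ for each value. We require $K$, $T(x)$ and $\{x\}$ to be disjoint, and their union to be a clique.

Let $\sqsubset$ be a linear order on the vertices of the sets $T(x)$, possibly different from $\prec$. For sets of equal size, write $A\le A'$ if, for every $i$, the $i$-th element of $A$ under $\sqsubset$ is at most the $i$-th element of $A'$. Equivalently, some bijection $A\to A'$ moves no element down. So this relation is preserved under disjoint unions.

A \emph{label} is a random variable $\lambda$ with finitely many values, jointly distributed with $x$, such that $T(x)\le T(x')$ whenever $x\prec x'$ both occur with the same value of $\lambda$. Define
\[
\cost_\sqsubset(\Sa)=\inf_\lambda I(x;\lambda).
\]
This is an instance of K\"orner's graph entropy~\cite{Kor73}. By P.2, the list of ports of $T(x)$ at $x$ is a label for $\prec$. Hence
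\begin{equation}\label{eq:upper}
0\le\cost_\prec(\Sa)\le s\log2q<sL.
\end{equation}
A \emph{random half} of an $s$-set is a uniformly random subset of size $s/2$.

\begin{lemma}\label{lm:half}
Let $A$ be a random half of $T(x)$. Let $\mu$ be a random variable with finitely many values such that, for each of them, the pairs $(x,A)$ occurring with it can be listed with both $x$ and $A$ nondecreasing. Let $M$ be a function of $\mu$ that is independent of $A$ given $x$. Then
\[
2I(x,A;\mu)\ \ge\ \cost_\sqsubset(\Sa)+s-3L+I(x;M).
\]
\end{lemma}
\begin{proof}
The triples $(x,A,M)$ and $(x,T(x)\setminus A,M)$ have the same law. Given $(x,A,M)$, draw $\mu_1$ and $\mu_2$ independently from the conditional laws of $\mu$ at these two triples. Then $(\mu_1,\mu_2)$ is a label, because $\le$ is preserved under disjoint unions.

Given $x$ and $\mu_1$, the possible sets $A$ form a chain. The sum of their ranks in $T(x)$ increases strictly along it, so there are at most $s^2/4+1$ of them. Therefore
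\begin{align*}
I(x,A;\mu_1,\mu_2)&\ge I(x;\mu_1,\mu_2)+\log\tbinom{s}{s/2}-\log(s^2/4+1)\\
&\ge\cost_\sqsubset(\Sa)+s-3L.
\end{align*}
By conditional independence, the left side is at most
\[
I(x;M)+2I(x,A;\mu\mid M)=2I(x,A;\mu)-I(x;M).
\]
The two bounds give the claim.
\end{proof}

Let $\Sa$ be a sample over $K$, where $|K|\le s\ell$. For each value $x$, let $\Sa_x$ be a sample over a clique containing $K\cup T(x)\cup\{x\}$. Their \emph{mix} $\Sa^+$ is the following sample over $K$. Draw $x$ from $\Sa$, then $y$ from $\Sa_x$, and then independent random halves $A$ of $T(x)$ and $B$ of $T(y)$. Assign to each outcome $(x,y,A,B)$ its own common neighbor $v$ of $K\cup A\cup B\cup\{x,y\}$. The random vertex of $\Sa^+$ is $v$, and $T(v)=A\cup B$.

\begin{lemma}\label{lm:mix}
Let $\varphi$ be a $\sqsubset$-nondecreasing function on vertices with at most $2q$ values. Let $M^+$ and $M$ be the multisets of its values on $A\cup B$ and on $B$. Let $R\subseteq\{1,\dots,s\}$ be the set of $\sqsubset$-ranks of $B$ in $A\cup B$. Then
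\begin{multline*}
\cost_\sqsubset(\Sa^+)\ \ge\ \tfrac12\cost_\sqsubset(\Sa)+\tfrac12\Ex_x\cost_\sqsubset(\Sa_x)\\
+\bigl(s-H(R\mid M^+)\bigr)+\tfrac12I(x;M)-6L.
\end{multline*}
\end{lemma}
\begin{proof}
Let $\lambda$ be a label of $\Sa^+$, and put $\mu=(\lambda,\port_v(x),\port_v(y),M^+,R)$. Number the values of $\varphi$ consecutively. For fixed $\lambda$, the possible multisets $M^+$ form a chain and are distinguished by their sums, so there are at most $2qs$ of them. Thus
\[
I(v;\mu)\le I(v;\lambda)+3L+H(R\mid M^+).
\]
Fix $\mu$ and let $v$ increase. Then $x$ and $y$ are nondecreasing by P.2. The sets $A$ and $B$ are nondecreasing because $A\cup B$ is and $R$ is fixed. Moreover, $M$ is a function of $(M^+,R)$. Now write
\[
I(v;\mu)=I(x,A;\mu)+I(y,B;\mu\mid x,A).
\]
Apply Lemma~\ref{lm:half} to the first term. For the second term, fix $(x,A)$ and apply it to $\Sa_x$, with a constant in place of $M$. Adding the bounds and taking the infimum over $\lambda$ proves the claim.
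\end{proof}

\myparagraph{Stabilizing the Ports.}
Let $\Phi(K)$ be the supremum of $\cost_\prec$ over all samples over $K$. Start with $K_0=\emptyset$. As long as some clique $K\supseteq K_0$ has $|K|\le|K_0|+\ell$ and $\Phi(K)\le\Phi(K_0)-L$, replace $K_0$ by $K$. By~\eqref{eq:upper}, this happens fewer than $s$ times.

For the final $K_0$, call a clique $K\supseteq K_0$ \emph{near} if $|K|\le|K_0|+\ell$. Near cliques have at most $s\ell$ vertices. For each near $K$, fix a sample $\Sa[K]$ over $K$ with $\cost_\prec(\Sa[K])>\Phi(K_0)-L$. Let $\nu_K$ be the law of a uniformly random element of $T(x)$, where $x$ is drawn from $\Sa[K]$. It is supported on finitely many common neighbors of $K$. For $c\in K$, let $\nu_K^c$ be its image under $\port_c$.

\begin{lemma}\label{lm:pin}
Let $K$ be near with $|K|\le|K_0|+\ell-s-1$, and let $c\in K$. There is a clique $K^*\supseteq K$ with $|K^*|=|K|+s+1$ such that $\nu^c_{K'}$ and $\nu^c_{K''}$ have distance at most $\varepsilon$ for all near $K',K''\supseteq K^*$.
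\end{lemma}
\begin{proof}
Draw $x$ from $\Sa[K]$ and a random half $A$ of $T(x)$. Let $\alpha=(\alpha_1,\dots,\alpha_{s/2})$ list the ports at $c$ of the elements of $A$, in random order. Write $\mathcal L(\cdot\mid\cdot)$ for conditional laws, and define
\[
\rho_x=\frac2s\sum_{t=1}^{s/2}\Ex\bigl[\mathcal L(\alpha_t\mid\alpha_{<t})\bigm|x\bigr].
\]
It suffices to find a value $x$ such that $\nu^c_{K'}$ is within $\varepsilon/2$ of $\rho_x$ for every near $K'\supseteq K\cup T(x)\cup\{x\}$. Suppose instead that every $x$ has such a clique $K'=K_x$ at distance more than $\varepsilon/2$.

Mix $\Sa[K]$ with the samples $\Sa[K_x]$. The mix is a sample over $K_0$, so its cost for $\prec$ is at most $\Phi(K_0)$. Lemma~\ref{lm:mix} with $\varphi=\port_c$ gives
\begin{equation}\label{eq:small}
s-H(R\mid M^+)\le7L\qquad\text{and}\qquad I(x;M)\le14L.
\end{equation}
Let $\beta$ list the ports at $c$ of the elements of $B$, in random order. Since $\alpha$ and $\beta$ are independent given $x$,
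\begin{equation}\label{eq:info}
I(x,\alpha;\beta)=I(x;\beta)=I(x;M)\le14L.
\end{equation}

The pair $(\alpha,\beta)$ is generated from $(M^+,R)$ by splitting $M^+$ according to $R$ and shuffling both parts. Let $Q$ be the law obtained if $R$ is replaced by an independent random half of $\{1,\dots,s\}$. Then $Q$ is invariant under all permutations of the $s$ coordinates. By data processing and~\eqref{eq:small},
\begin{equation}\label{eq:div}
D\bigl(\mathcal L(\alpha,\beta)\,\|\,Q\bigr)\le\log\tbinom s{s/2}-H(R\mid M^+)\le7L.
\end{equation}

Put $F_t=(\alpha_{<t},\beta_{<t})$. Under $Q$, the coordinates $\alpha_t$ and $\beta_t$ have the same conditional law $Q_t$ given $F_t$. Consider the five random distributions
\[
\mathcal L(\beta_t\mid F_t,x),\quad \mathcal L(\beta_t\mid F_t),\quad Q_t,\quad \mathcal L(\alpha_t\mid F_t),\quad \mathcal L(\alpha_t\mid\alpha_{<t}).
\]
For each two consecutive ones, the expected relative entropy (in the appropriate direction), summed over $t$, is at most $14L$:
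\begin{compactitem}
\item For the first pair the sum is $\sum_tI(\beta_t;x\mid F_t)\le I(\beta;x,\alpha)$, and~\eqref{eq:info} applies.
\item For the two middle pairs, apply the chain rule to~\eqref{eq:div} in the orders $\beta_1,\alpha_1,\beta_2,\dots$ and $\alpha_1,\beta_1,\alpha_2,\dots$, respectively.
\item For the last pair the sum is $\sum_tI(\alpha_t;\beta_{<t}\mid\alpha_{<t})\le I(\alpha;\beta)$, and~\eqref{eq:info} applies.
\end{compactitem}
By the inequalities of Pinsker and Jensen, the expected distance between the first and the last distribution, averaged over $t$, is at most $4\sqrt{28L/s}\le\varepsilon/2$. Averaging these two distributions over $t$ and taking expectations given $x$ yields $\nu^c_{K_x}$ and $\rho_x$. By convexity, their expected distance is at most $\varepsilon/2$. This contradicts the choice of the cliques $K_x$.
\end{proof}

\myparagraph{The Recursive Construction.}
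We define a procedure $\textsc{Build}(j,K)$ that returns a sample over $K$ and grows a rooted tree of cliques below the node $K$. We start it as $\textsc{Build}(r,K_0)$.

For $j=0$, choose an $s$-set $T$ of vertices not used before such that $K\cup T$ is a clique. Make $K\cup T$ a \emph{leaf} with parent $K$, and call it the \emph{home} of the vertices of $T$. Return the sample consisting of one common neighbor $x$ of $K\cup T$, with $T(x)=T$.

For $j>0$, first compute $\Sa=\textsc{Build}(j-1,K)$. Then treat the values $x$ of $\Sa$ one by one. Let $F$ be the union of the supports of $\nu_{K'}$ over all leaves $K'$ created so far. Choose a common neighbor $c_x$ of $K\cup T(x)\cup\{x\}$, called a \emph{pivot}, such that:
\begin{compactenum}[({C.}1)]
\item for every earlier pivot $c$, two common neighbors of $c$ and $c_x$ with the same port at $c_x$ have the same port at $c$;
\item no vertex of $F$ lies strictly between two neighbors of $c_x$ with the same port at $c_x$;
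\item $c_x$ has no neighbor in $F$ outside $K\cup T(x)\cup\{x\}$.
\end{compactenum}
By P.1, conditions C.1 and C.2 hold as soon as $c_x$ is not split by any of finitely many given cuts. So $c_x$ exists by P.4. Apply Lemma~\ref{lm:pin} to the clique $K\cup T(x)\cup\{x,c_x\}$ and the vertex $c_x$. Make the resulting clique $K_x$ a node with parent $K$, and compute $\Sa_x=\textsc{Build}(j-1,K_x)$. Finally, return the mix of $\Sa$ and the samples $\Sa_x$.

Passing from $K$ to $K_x$ adds $2s+3$ vertices. By the choice of $\ell$, all nodes are near and Lemma~\ref{lm:pin} is always applicable.

Next we define a random order $\sqsubset$. Going down the tree, choose for each node $K$ a random vertex $z_K$ with law $\nu_K$. By Lemma~\ref{lm:pin}, we can couple these choices so that, whenever $K'$ has parent $K_x$, the vertices $z_{K'}$ and $z_{K_x}$ have the same port at $c_x$ with probability at least $1-\varepsilon$. For a vertex $d$ with home $K'$, put $z(d)=z_{K'}$; this is a neighbor of $d$. Let $\sqsubset$ order these vertices $d$ lexicographically by $(z(d),d)$, using $\prec$ in both coordinates.

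\begin{lemma}\label{lm:final}
Every sample returned by a call $\textsc{Build}(j,K)$ has cost at most $2s\log2q$ for each outcome of $\sqsubset$, and expected cost at least $js/2$.
\end{lemma}
\begin{proof}
For the upper bound, list $\port_x(d)$ and $\port_d(z(d))$ for the elements $d$ of $T(x)$, in the order $\sqsubset$. Suppose that $x\prec x'$ have the same list, and let $d,d'$ be corresponding elements. Then $d\preceq d'$ by P.2. If $d\prec d'$, then P.2 also gives $z(d)\preceq z(d')$, so $d\sqsubset d'$. Hence the list is a label, and it takes at most $(2q)^{2s}$ values.

We prove the lower bound by induction on $j$; it is trivial for $j=0$. For $j>0$, draw an outcome $(x,y,A,B)$ of the mix, independently of the vertices $z_K$. The home of each $d\in B$ is at most $r$ steps below $K_x$. Call $d$ \emph{stray} if the coupling fails at one of these steps. The expected number of stray vertices is at most $r\varepsilon s/2\le s/32$.

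All cliques below $K_x$ contain $c_x$, so their vertices $z_{K'}$ are neighbors of $c_x$. By C.1, if $d\in B$ is not stray, then $z(d)$ has the same port at $c_x$ as $z_{K_x}$. For $a\in A$, the vertex $z(a)$ belongs to the set $F$ used in choosing $c_x$. By C.3 it differs from $z(d)$ for all $d\in B$. By C.2, therefore, no element of $A$ lies $\sqsubset$-between two non-stray elements of $B$.

So $R$ is the union of an interval and the set of ranks of the stray vertices. Let $H_2$ be the binary entropy function. Subadditivity and concavity of entropy give
\[
H(R\mid{\sqsubset})\le H(R)\le2\log s+s\,H_2(1/32)\le2L+s/4.
\]
Apply Lemma~\ref{lm:mix} with constant $\varphi$ to each outcome of $\sqsubset$, and take expectations. The expected cost is at least $(j-1)s/2+3s/4-8L$, which is at least $js/2$ since $s\ge32L$.
\end{proof}

For $j=r$, Lemma~\ref{lm:final} gives $r\le4\log2q$, contrary to the choice of $r$. So for every $q$, some graph of treewidth $O(\log^72q)$ has no $q$-queue layout. Every graph of treewidth at most $k$ is a subgraph of a $k$-tree, which yields our second result.

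\begin{theorem}\label{thm:ktrees}
There are $k$-trees with queue number $2^{\Omega(k^{1/7})}$.
\end{theorem}

A graph with a $t$-track layout has a $(t-1)$-queue layout~\cite{DMW05}, so the bound carries over to track layouts.

\begin{corollary}
There are $k$-trees with track number $2^{\Omega(k^{1/7})}$.
\end{corollary}

\section{Conclusions}\label{sec:concl}

We determined the maximum queue number of planar $3$-trees and showed that the maximum for $k$-trees is superpolynomial in $k$. Three questions remain. First, our proof of Theorem~\ref{thm:planar} uses Ramsey's theorem and compactness, and yields no example of reasonable size. How small can a planar $3$-tree with queue number five be? Second, Theorem~\ref{thm:ktrees} does not match the upper bound of $2^k-1$. Is the true growth $2^{\Theta(k)}$? Third, the maximum for planar graphs now lies between $5$ and $33$. Does some planar graph need six queues? Such a graph must have treewidth at least four.

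\end{document}
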